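\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsfonts}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{remark}{Remark}
\newcommand{\cH}{\mathcal H}
\newcommand{\cT}{\mathcal T}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\bE}{\mathbf E}
\newcommand{\bP}{\mathbf P}
\newcommand{\R}{\mathbb R}

\begin{document}

\title{Orthogonal and symplectic matrix models:\\ a direct proof of universality and related bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a simpler proof of Shcherbina's theorems on orthogonal and symplectic matrix models with a
polynomial potential and a multi-interval support. They assert the boundedness of Widom's
correction, bounds for the mean and variance of linear statistics, a factorization of the partition
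function, and bulk universality with a rate. The central bound was previously deduced from the
asymptotics of three partition functions. Here it follows from two integrations by parts, and it
holds for every polynomial potential.
\end{abstract}

\section{Introduction and main results}\label{s:1}

For $\beta=1,2,4$ we study the eigenvalue distribution
\begin{equation}\label{p}
p_{n,\beta}(\lambda_1,\dots,\lambda_n)=Q_{n,\beta}^{-1}[V]\,e^{\beta H/2},\qquad
H=-n\sum_{i=1}^nV(\lambda_i)+\sum_{i\ne j}\log|\lambda_i-\lambda_j|,
\end{equation}
where $Q_{n,\beta}[V]$ is the normalizing constant and $V$ is a real polynomial of degree $2m$ with
positive leading coefficient. We write $\bE_\beta$ for the expectation, $p^{(n)}_{1,\beta}$ for the
first marginal density, and $\cN_n[\varphi]=\sum_i\varphi(\lambda_i)$. The marginal converges weakly
to the equilibrium density $\rho$ (see \cite{BPS,Jo}). This is the probability density for which
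\begin{equation}\label{v}
v(\lambda)=2\int\log|\lambda-\mu|\rho(\mu)\,d\mu-V(\lambda)
\end{equation}
equals its maximum $v^*$ on $\sigma=\operatorname{supp}\rho$.

Let $p_k$ be the orthonormal polynomials of the weight $e^{-nV}$, and put $\psi_k=p_ke^{-nV/2}$.
Denote by $(\cdot,\cdot)$ and $\|\cdot\|$ the inner product and norm of $L_2(\R)$, by $\cH_k$ the
span of $\psi_0,\dots,\psi_{k-1}$, and by $\Pi$ the orthogonal projection on $\cH_n$. The kernel
$K_n(\lambda,\mu)=\sum_{k<n}\psi_k(\lambda)\psi_k(\mu)$ of $\Pi$ determines the model with $\beta=2$.

For $\beta=1,4$ one needs two skew-symmetric operators on $\cH_n$,
\[
Mf=\Pi\epsilon f,\qquad Df=\Pi f',\qquad\text{where}\quad
(\epsilon f)(\lambda)=\int\epsilon(\lambda-\mu)f(\mu)\,d\mu,\quad \epsilon(\lambda)=\tfrac12\operatorname{sgn}\lambda .
\]
They are invertible for even $n$. Set
\begin{equation}\label{S}
S_{n,1}(\lambda,\mu)=\sum_{j<n}\psi_j(\lambda)\,(\epsilon M^{-1}\psi_j)(\mu),\qquad
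S_{n/2,4}(\lambda,\mu)=\sum_{j<n}(D^{-1}\psi_j)'(\lambda)\,\psi_j(\mu).
\end{equation}
Tracy and Widom \cite{TW} expressed the correlation functions of $p_{n,1}$ and $p_{n/2,4}$ through
the matrix kernels $K_{n,1}$ and $K_{n/2,4}$. With $S$ the corresponding kernel in (\ref{S}) and
$\epsilon$ acting on the first variable, these are
\begin{equation}\label{K}
\begin{pmatrix}S(\lambda,\mu)&-\partial_\mu S(\lambda,\mu)\\
(\epsilon S)(\lambda,\mu)-\mathbf 1_{\beta=1}\,\epsilon(\lambda-\mu)&S(\mu,\lambda)\end{pmatrix}.
\end{equation}
In particular, the mean density of eigenvalues is $S_{n,1}(\lambda,\lambda)$ for $p_{n,1}$ and
$\frac12S_{n/2,4}(\lambda,\lambda)$ for $p_{n/2,4}$. Widom \cite{Wi} found that
\begin{equation}\label{F}
S(\lambda,\mu)=K_n(\lambda,\mu)+n\sum_{|j|,|k|\le 2m-1}F^{(\beta)}_{jk}\,
\psi_{n+j}(\lambda)\,\epsilon\psi_{n+k}(\mu).
\end{equation}

The difficulty is to bound $F^{(\beta)}$ uniformly in $n$. This was done by explicit computation for
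even quartic $V$ in \cite{St} and for asymptotically monomial $V$ in \cite{DG,CDG}. One-interval
supports were treated in \cite{Sh09,KS}. For several intervals the bound is due to Shcherbina
\cite{Sh11}. Her proof writes a determinant attached to (\ref{F}) as a ratio of partition functions
with $\beta=1,2,4$. It then expands the one-interval partition functions, follows the equilibrium
measure as the numbers of particles in the intervals vary, sums over these numbers, and estimates
$\epsilon\psi_k$ by means of Airy asymptotics. Finer expansions for all $\beta$ were obtained later
in \cite{Sh13,BG2}. Universality for general $\beta$ has been proved by other methods in
\cite{BEY,BFG,BH} for one interval and in \cite{Sh14,Bek} for several. Those results concern the
point process rather than the kernels (\ref{K}), and the multi-interval ones also rely on expansions
of this kind.

In this paper $M^{-1}$ and $D^{-1}$ are estimated directly.

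\begin{theorem}\label{t:1}
Let $V$ be any real polynomial of degree $2m$ with positive leading coefficient. For even $n\ge n_0$
and every $r\in\operatorname{span}\{\psi_{n-2m+1},\dots,\psi_{n-1}\}$,
\begin{equation}\label{inv}
\|M^{-1}r\|\le Cn\|r\|,\qquad \|(D^{-1}r)'\|\le C\|r\|,\qquad \|D^{-1}r\|\le Cn^{-1/2}\|r\|.
\end{equation}
The constants $C,n_0$ depend only on $m$, an upper bound for the moduli of the coefficients of $V$,
and a lower bound for the leading one.
\end{theorem}

The proof uses only the three-term recurrence and integration by parts. The idea is to test the
equation $Df=r$ or $Mf=r$ against $f$ times an increasing M\"obius function. The pole is put at a
zero of $f$ in the first case, and at a maximum of $|\epsilon f|$ in the second. We have not met
this argument in the literature. The boundedness of $F^{(1)}$ and $F^{(4)}$ follows at once, with no
assumption on $\rho$.

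The remaining statements are made under the hypotheses of \cite{Sh11}.

\medskip\noindent\textbf{Condition C1.} \textit{$V$ is a polynomial as above, and $\sigma$ consists of $q$
disjoint intervals $\sigma_\alpha=[E_{2\alpha-1},E_{2\alpha}]$.}

\medskip\noindent\textbf{Condition C2.} \textit{With $X(z)=\prod_{\alpha=1}^{2q}(z-E_\alpha)$ and
$X^{1/2}(z)\sim z^q$ at infinity, we have $\rho(\lambda)=(2\pi)^{-1}P(\lambda)\Im X^{1/2}(\lambda+i0)$,
where $P$ has no zeros on $\sigma$. Moreover, $v<v^*$ outside $\sigma$.}

\medskip
Here $P$ is a polynomial, and
\begin{equation}\label{PX}
V'(z)-2\int\frac{\rho(\lambda)\,d\lambda}{z-\lambda}=P(z)X^{1/2}(z),\qquad\text{so that}\quad q\le 2m-1 .
\end{equation}
Fix a sufficiently small $\varepsilon>0$, and let $\sigma_{\alpha,\varepsilon}$ and $\sigma_\varepsilon$ be the
closed $\varepsilon$-neighbourhoods of $\sigma_\alpha$ and $\sigma$ in $\R$. Put
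$\mu^*_\alpha=\int_{\sigma_\alpha}\rho$. Let $k^*_\alpha$ be any integers with sum $n$ and
$|k^*_\alpha-n\mu^*_\alpha|\le3$; this includes the choice made in \cite{Sh11}. Define
\begin{align*}
V^{(a)}_\alpha(\lambda)&=V(\lambda)-2\int_{\sigma\setminus\sigma_\alpha}\log|\lambda-\mu|\rho(\mu)\,d\mu,
\qquad\lambda\in\sigma_{\alpha,\varepsilon},\\
\Sigma^*&=\sum_{\alpha\ne\alpha'}\int_{\sigma_\alpha}\int_{\sigma_{\alpha'}}
\log|\lambda-\mu|\rho(\lambda)\rho(\mu)\,d\mu\,d\lambda .
\end{align*}
The next two statements are Theorems 2 and 3 of \cite{Sh11}.

\begin{theorem}\label{t:2}
Assume C1--C2, and let $n$ be even. Then $F^{(1)}$ and $F^{(4)}$ are bounded uniformly in $n$. For
$\beta=1,2,4$ and $\varphi\in C^1(\R)$ with bounded derivative,
\begin{equation}\label{lin}
\Big|\int\varphi\,(p^{(n)}_{1,\beta}-\rho)\,d\lambda\Big|\le\frac Cn\|\varphi'\|_\infty,\qquad
\bE_\beta\big|\cN_n[\varphi]-\bE_\beta\,\cN_n[\varphi]\big|^2\le C\|\varphi'\|_\infty^2 .
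\end{equation}
Moreover, with the $\alpha$-th partition function on the right taken over $\sigma_{\alpha,\varepsilon}$,
\begin{equation}\label{fact}
\log\frac{Q_{n,\beta}[V]}{n!}=\sum_{\alpha=1}^q
\log\frac{Q_{k^*_\alpha,\beta}[\,nV^{(a)}_\alpha/k^*_\alpha\,]}{k^*_\alpha!}-\frac{\beta n^2}2\Sigma^*+O(1).
\end{equation}
\end{theorem}

\begin{remark}\rm
The factor $n/k_\alpha^*$ is implicit in the statement in \cite{Sh11} and explicit in its proof. In
(\ref{lin}) the supremum is over $\R$. For $q\ge2$ the values of $\varphi'$ on $\sigma_\varepsilon$ alone
cannot suffice, as a function equal to different constants on different intervals shows. For the
model truncated to $\sigma_\varepsilon$, which is used in \cite{Sh11}, our proof gives (\ref{lin}) with
the norm $\sup_{\sigma_\varepsilon}(|\varphi|+|\varphi'|)$.
\end{remark}

Let $K_\infty(t)=\sin(\pi t)/\pi t$, and let $K^{(\beta)}_\infty(\xi,\eta)$ be the matrix
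\[
\begin{pmatrix}K_\infty(\xi-\eta)&K_\infty'(\xi-\eta)\\
\int_0^{\xi-\eta}K_\infty(t)\,dt-\mathbf 1_{\beta=1}\,\epsilon(\xi-\eta)&K_\infty(\eta-\xi)\end{pmatrix}.
\]
For a $2\times2$ matrix $K$ and $s>0$, let $K^{(s)}$ be obtained by dividing the upper right entry
by $s$ and multiplying the lower left entry by $s$.

\begin{theorem}\label{t:3}
Assume C1--C2, and put $q_n=n\rho(\lambda_0)$. As $n\to\infty$ through even values,
\begin{align*}
q_n^{-1}K^{(q_n)}_{n,1}(\lambda_0+\xi/q_n,\lambda_0+\eta/q_n)&=K^{(1)}_\infty(\xi,\eta)+O(n^{-1/2}),\\
q_n^{-1}K^{(q_n)}_{n/2,4}(\lambda_0+\xi/q_n,\lambda_0+\eta/q_n)&=K^{(4)}_\infty(\xi,\eta)+O(n^{-1/2}),
\end{align*}
uniformly for bounded $\xi,\eta$ and for $\lambda_0$ in compact subsets of the interior of $\sigma$.
\end{theorem}

Theorem \ref{t:3} follows from Theorem \ref{t:1} and the standard asymptotics for $\beta=2$, with no
partition functions and no edge formulas. For (\ref{lin}) and (\ref{fact}) we observe that the loop
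equation controls the fluctuations up to $q-1$ moments, and that Theorem \ref{t:1} controls these
moments. Jensen's inequality then finishes the proof, without any expansion and without varying the
equilibrium measure. This part borrows several known devices. The decoupled Hamiltonian and the use
of Jensen's inequality come from \cite{Sh11}, and the change of variables from \cite{Sh14} (see also
\cite{BFG}). The perturbation of the potential is from \cite{Jo}, the second moment estimate of the
loop equation is in the spirit of \cite{BMP}, and its inversion follows \cite{KS}.

Section \ref{s:2} contains the proof of Theorem \ref{t:1}. Section \ref{s:3} derives the bound on
$F^{(\beta)}$ and Theorem \ref{t:3}. Section \ref{s:4} proves (\ref{lin}) and (\ref{fact}) from two
lemmas, which are established in Section \ref{s:5}. Throughout, $n$ is even and large, and $C,c$
denote positive constants independent of $n$.

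\section{Proof of Theorem \ref{t:1}}\label{s:2}

Put $d=2m-1$, $\cT=\cH_n\ominus\cH_{n-d}$ and $f_k=(f,\psi_k)$. All functions in this section are
real. We start from the recurrence
\begin{equation}\label{rec}
\lambda\psi_k=a_{k+1}\psi_{k+1}+b_k\psi_k+a_k\psi_{k-1}.
\end{equation}
The operator $Af=f'+nV'f/2$ differentiates the polynomial factor of $f=pe^{-nV/2}$, so it maps
$\cH_{k+1}$ into $\cH_k$. Since differentiation is skew-symmetric, it follows that
\begin{equation}\label{band}
(\psi_k',\psi_j)=\frac n2\operatorname{sgn}(k-j)\,(V'\psi_k,\psi_j),\qquad
(A\psi_k,\psi_j)=n\,\mathbf 1_{j<k}\,(V'\psi_k,\psi_j).
\end{equation}
Both vanish for $|j-k|>d$. Integrating $(\lambda\psi_k^2)'$, and comparing leading coefficients in
$A\psi_k$, we get the classical Freud relations
\[
n(\lambda V'\psi_k,\psi_k)=2k+1,\qquad na_k(V'\psi_k,\psi_{k-1})=k .
\]
As $\lambda V'(\lambda)\ge c\lambda^2-C$, the first gives $a_k^2+b_k^2+a_{k+1}^2=\|\lambda\psi_k\|^2\le C$
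for $k\le3n$. The second then gives $a_k\ge c$ for $n/2\le k\le2n$. Hence
\begin{equation}\label{el}
\|\lambda f\|\le C_0\|f\|\quad(f\in\cH_{3n}),\qquad\quad
\|f'\|\le Cn\|f\|,\quad\|f\|\le2C_0\|f'\|\quad(f\in\cH_{2n}),
\end{equation}
where the last bound comes from $\|f\|^2=-2(\lambda f,f')$. For $f\in\cH_n$ iteration yields
$\|\lambda^n(1+\lambda^2)^mf\|\le CC_0^n\|f\|$. So, by the Schwarz inequality,
\begin{equation}\label{tail}
\int_{|\lambda|>2C_0}(1+|\lambda|)^d|f|\,d\lambda\le C2^{-n}\|f\|,\qquad f\in\cH_n .
\end{equation}

\begin{lemma}\label{l:1}
Let $g$ be a bounded $C^1$ function with $g'\in L_2$, and suppose that $g\in\cH_n$ or $g\perp\cH_n$.
Then for each fixed $s$ we have $|g_k|\le C_s\|g'\|/n$ whenever $|k-n|\le s$.
\end{lemma}

\textit{Proof.} We have $(g')_j=-(g,\psi_j')=\sum_{|k-j|\le d}(\psi_k',\psi_j)g_k$. For $j=n+O(1)$ all
coefficients here are $O(n)$. The extreme ones, $k=j\pm d$, have modulus at least $cn$: each is
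$\pm n/2$ times the leading coefficient of $V'$ times a product of $d$ numbers $a_i$. If $g\in\cH_n$,
solve the equation with $j=k+d$ for $g_k$, successively for $k=n-1,n-2,\dots$. If $g\perp\cH_n$, use
$j=k-d$ for $k=n,n+1,\dots$. $\square$

\medskip
We say that $f\in\cH_n$ \emph{vanishes at $\infty$} if $f\in\cH_{n-1}$. For $t\in\R\cup\{\infty\}$ put
\[
\phi_t(\lambda)=\frac{1+t\lambda}{t-\lambda},\qquad\phi_\infty(\lambda)=\lambda .
\]
If $f$ vanishes at $t$ in this extended sense, then $\phi_tf\in\cH_n$. Also
$\phi_t'=(1+t^2)/(t-\lambda)^2$ for finite $t$, so in all cases
\begin{equation}\label{mob}
\phi_t'(\lambda)\ge(1+\lambda^2)^{-1}.
\end{equation}

\begin{lemma}\label{l:2}
Let $f\in\cH_n$ vanish at $t\in\R\cup\{\infty\}$, and let $r\in\cT$. Then, uniformly in $t$,
\begin{equation}\label{test}
|(r,Af)|+n|(r,\phi_tf)|\le C\|r\|\,\|f'\| .
\end{equation}
\end{lemma}

\textit{Proof.} By Lemma \ref{l:1}, $|f_k|\le C\|f'\|/n$ for $k\ge n-d$. Together with (\ref{band}) this
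bounds the first term. It remains to prove $|g_k|\le C\|f'\|/n$ for $g=\phi_tf$ and $n-d\le k<n$.

Let $|t|\le t_0:=1+6C_0$. The coefficient of $\psi_{k+1}$ in $(t-\lambda)g=(1+t\lambda)f$ gives
\[
a_{k+1}g_k=(t-b_{k+1})g_{k+1}-a_{k+2}g_{k+2}-\big((1+t\lambda)f\big)_{k+1},
\]
and the bound follows by descending induction from $k=n-1$.

For the other values of $t$ it suffices, by Lemma \ref{l:1}, to show $\|g'\|\le C\|f'\|$. For
$t=\infty$ this is immediate from (\ref{el}). For $t_0<|t|<\infty$ put $h=f/(t-\lambda)\in\cH_{n-1}$.
Then $f'=th'-\lambda h'-h$, so $\|f'\|\ge(|t|-3C_0)\|h'\|\ge|t|\,\|h'\|/2$ by (\ref{el}). Since
$g=(1+t\lambda)h$, we obtain $\|g'\|\le C|t|\,\|h'\|\le C\|f'\|$. $\square$

\medskip
\textit{Proof of Theorem \ref{t:1}.} (i) Let $f\in\cH_n$ and $\Pi f'=r\in\cT$. A real polynomial of
the odd degree $n-1$ has a real root, so $f$ vanishes at some $t\in\R\cup\{\infty\}$. The function
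$\phi_tf^2$ is smooth and decays rapidly. By (\ref{mob}), integration by parts and (\ref{test}),
\[
\int\frac{f^2\,d\lambda}{1+\lambda^2}\le\int\phi_t'f^2\,d\lambda=-2(f',\phi_tf)=-2(r,\phi_tf)
\le\frac Cn\|r\|\,\|f'\| .
\]
Also $\|f\|^2\le\|(1+\lambda^2)^{-1/2}f\|\,\|(1+\lambda^2)^{1/2}f\|\le C\|(1+\lambda^2)^{-1/2}f\|\,\|f\|$.
Thus
\begin{equation}\label{D1}
n\|f\|^2\le C\|r\|\,\|f'\| .
\end{equation}
Since $Af\in\cH_n$, a second integration by parts, with (\ref{test}), (\ref{el}) and (\ref{D1}), gives
\[
\|f'\|^2=(f',Af)-\frac n2(f',V'f)=(r,Af)+\frac n4(V''f,f)\le C\|r\|\,\|f'\| .
\]
This is the second bound in (\ref{inv}), and (\ref{D1}) now gives the third.

\smallskip
(ii) Let $f\in\cH_n$, $u=\epsilon f$ and $\Pi u=r\in\cT$. Then $u'=f$, $u(+\infty)=-u(-\infty)$, and
\[
u_*:=\sup|u|\le\|f\|_{L_1}\le C\|(1+\lambda^2)^{1/2}f\|\le C\|f\| .
\]
If the supremum is attained at a finite point, call this point $t$; then $f(t)=0$. Otherwise put
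$t=\infty$. We claim that then $f\in\cH_{n-1}$. If not, the polynomial factor of $f$ has odd degree,
and we may assume $f>0$ near $+\infty$ and $f<0$ near $-\infty$. So $u$ approaches both of its limits
from below. One of these limits is $-|u(\infty)|$. Hence $u_*>|u(\infty)|$, and the supremum is
attained at a finite point, a contradiction. Thus $f$ vanishes at $t$ in both cases.

Put $U=u_*^2-u^2\ge0$, so that $U'=-2uf$. If $t$ is finite, $U$ has a double zero at $t$, and
$\phi_tU$ is smooth with equal limits at $\pm\infty$. If $t=\infty$, then $U$ decays rapidly. In
neither case are there boundary terms, and (\ref{test}) and (\ref{el}) give
\begin{equation}\label{M1}
\int\frac{U\,d\lambda}{1+\lambda^2}\le\int\phi_t'U\,d\lambda=2(u,\phi_tf)=2(r,\phi_tf)\le C\|r\|\,\|f\| .
\end{equation}
Let $\chi$ be $V'$ multiplied by a fixed smooth cutoff with compact support, equal to $1$ on
$[-2C_0,2C_0]$. Then
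\[
\|f\|^2=-(u,f')=-(r,Af)+\frac n2(u,V'f)
=-(r,Af)+\frac n4\int\chi'U\,d\lambda+\frac n2\big(u,(V'-\chi)f\big).
\]
The first two terms on the right are at most $Cn\|r\|\,\|f\|$, by (\ref{test}), (\ref{el}) and
(\ref{M1}). The third is at most $Cn2^{-n}\|f\|^2$, by (\ref{tail}). Hence $\|f\|\le Cn\|r\|$ for
large $n$, which is the first bound in (\ref{inv}). $\square$

\section{Matrix kernels and bulk universality}\label{s:3}

Put $\mathcal W=\cH_{n+d}\ominus\cH_{n-d}$, $J_1=\{n-d,\dots,n-1\}$ and $J_4=\{n,\dots,n+d-1\}$.

\begin{proposition}\label{p:1}
Under the assumptions of Theorem \ref{t:1}, and with the same uniformity, the kernels (\ref{S}) have
the form
\begin{equation}\label{Sy}
S(\lambda,\mu)=K_n(\lambda,\mu)+\sum_{j\in J_\beta}\psi_j(\lambda)y_j(\mu),\qquad
y_j=\epsilon y_j',\quad y_j'\in\mathcal W,\quad\|y_j'\|\le Cn .
\end{equation}
For $\beta=1$ we have $y_j\perp\cH_n$. For $\beta=4$ we have $y_j\in\cH_n$ and $\|y_j\|\le C\sqrt n$.
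\end{proposition}

\textit{Proof.} Let $\beta=1$. If $j<n-d$, then $\psi_j'\in\cH_n$ and $M\psi_j'=\psi_j$, so
$\epsilon M^{-1}\psi_j=\psi_j$. For $j\in J_1$ put $y_j=\epsilon M^{-1}\psi_j-\psi_j$. Then
$y_j\perp\cH_n$, and $y_j'=M^{-1}\psi_j-\psi_j'\in\cH_{n+d}$ has norm $O(n)$ by Theorem \ref{t:1}.
For $k<n-d$ we have $(y_j',\psi_k)=-(y_j,\psi_k')=0$, so $y_j'\in\mathcal W$.

Let $\beta=4$, and expand $S$ in the functions $\psi_k(\lambda)$, $k<n+d$. By skew-symmetry the
coefficient of $\psi_k(\lambda)$ is $(D^{-1}\Pi\psi_k')(\mu)$. For $k<n$ this equals $\psi_k(\mu)$. For
$k\in J_4$ call it $y_k(\mu)$. Then $\Pi y_k'=\Pi\psi_k'$ belongs to $\cT$ and has norm $O(n)$. So
$y_k'\in\mathcal W$, and Theorem \ref{t:1} gives both bounds. $\square$

\medskip
Comparing (\ref{Sy}) with (\ref{F}), we see that the nonzero entries of $F^{(\beta)}$ are among the
numbers $n^{-1}(y_{n+j}',\psi_{n+k})$. They are bounded, which is the first assertion of Theorem
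\ref{t:2}.

From now on we assume C1--C2. We use three facts about the model with $\beta=2$, taken from
\cite[Theorem 1.1 and Section 6]{DKMVZ}. Let $I$ be a compact interval of positive length in the
interior of $\sigma$, and let $x_1<\dots<x_n$ be the zeros of $p_n$.

\begin{itemize}
\item[(A1)] For $j=0,1$, uniformly on $I$, $\psi_{n-j}=\Re\big(R_{j,n}e^{i\pi n\Phi}\big)+O(n^{-1})$.
Here $\Phi(\lambda)=\int_\lambda^\infty\rho$, and the $R_{j,n}$ are bounded in $C^1(I)$ uniformly in $n$.
\item[(A2)] $q_n^{-1}K_n(\lambda_0+\xi/q_n,\lambda_0+\eta/q_n)=K_\infty(\xi-\eta)+O(n^{-1})$, uniformly
for $\lambda_0\in I$ and bounded $\xi,\eta$.
\item[(A3)] The function $\prod_i(z-x_i)\exp\{-n\int\log(z-\lambda)\rho(\lambda)d\lambda\}$ is bounded,
uniformly in $n$, on a sufficiently large circle.
\end{itemize}

The function in (A3) equals $1$ at infinity, and each of its Laurent coefficients is bounded in $n$.
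The Laurent coefficients of its logarithm are fixed polynomials in these. Therefore
\begin{equation}\label{zer}
\sum_{i=1}^nx_i^l=n\int\lambda^l\rho(\lambda)\,d\lambda+O(1)\qquad\text{for each fixed }l .
\end{equation}
Since $|x_i|\le C_0$, the distribution of the zeros converges to $\rho$. In particular, the number of
zeros in $I$ tends to infinity.

\medskip
\textit{Proof of Theorem \ref{t:3}.} By (\ref{rec}), every $h\in\mathcal W$ can be written as
$h=s_0\psi_n+s_1\psi_{n-1}$, where $s_0,s_1$ are polynomials of degree at most $d$ with coefficients
$O(\|h\|)$. So (A1) and one integration by parts give $|h(\lambda)|\le C\|h\|$ and
$|\int_\lambda^\mu h|\le C\|h\|/n$ for $\lambda,\mu\in I$. In particular, for $j\in J_\beta$,
\begin{equation}\label{osc}
|\psi_j(\lambda)|\le C,\qquad|y_j'(\lambda)|\le Cn,\qquad|y_j(\lambda)-y_j(\mu)|\le C,\qquad\lambda,\mu\in I .
\end{equation}
For $\beta=4$ the bound $\|y_j\|\le C\sqrt n$ now implies $|y_j|\le C\sqrt n$ on $I$.

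For $\beta=1$ we show that $y_j$ has a zero in $I$, so that $|y_j|\le C$ there. Suppose it has none.
Being orthogonal to $\cH_n$, the function $y_j$ changes sign at least $n$ times. By Rolle's theorem
$y_j'$ then has at least $n-2$ zeros outside $I$. As $0\ne y_j'\in\cH_{n+d}$, at most $d+1$ zeros are
left for $I$. On the other hand, $y_j'(x_i)=s_1(x_i)\psi_{n-1}(x_i)$, and the numbers $\psi_{n-1}(x_i)$
alternate in sign. So either $s_1\equiv0$ and $y_j'$ vanishes at every $x_i$, or $y_j'$ has a zero in
$(x_i,x_{i+1})$ for all but at most $2d$ values of $i$. In both cases the number of its zeros in $I$
tends to infinity, a contradiction.

Thus, for both values of $\beta$,
\begin{equation}\label{SK}
S-K_n=O(n^{1/2}),\qquad\partial_\mu(S-K_n)=O(n)\qquad\text{on }I\times I .
\end{equation}
Take $\lambda_0$ in a compact subset of the interior of $I$. Then (\ref{SK}) and (A2) prove the theorem
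for the diagonal entries. The kernel $\epsilon S$ is antisymmetric, because $M^{-1}$ and $D^{-1}$ are
skew-symmetric. Hence $(\epsilon S)(\lambda,\mu)=\int_\mu^\lambda S(t,\mu)\,dt$, which settles the lower
left entry.

For the upper right entry it remains to differentiate (A2) in $\eta$. For $\lambda\in I$ the function
$f=K_n(\lambda,\cdot)\in\cH_n$ has $\|f\|^2=K_n(\lambda,\lambda)\le Cn$. By (\ref{el}),
$\sup|f''|^2\le2\|f''\|\,\|f'''\|\le Cn^6$. So the remainder $e$ in (A2) satisfies
$\partial_\eta^2e=O(1)$ as well as $e=O(n^{-1})$. Taylor's formula with step $n^{-1/2}$ gives
$\partial_\eta e=O(n^{-1/2})$. $\square$

\section{Linear statistics and the partition function}\label{s:4}

Introduce the signed measure $\nu=\sum_i\delta_{\lambda_i}-n\rho\,d\lambda$, and write
$\nu[\varphi]=\int\varphi\,d\nu$. The following lemma is the only consequence of Theorem \ref{t:1} used below.

\begin{lemma}\label{l:3}
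For $\beta=1,2,4$ and each fixed $l$ we have $\bE_\beta\,\nu[\lambda^l]=O(1)$. If $l<2m$, then also
$\bE_\beta\,\nu[\lambda^l]^2\le C$.
\end{lemma}

\textit{Proof.} Let $\varphi=\lambda^l$, and let $\bE^t$ be the expectation for the potential
$V_t=V+t\varphi/n$. We take $|t|\le1$ if $l<2m$, and $t=0$ otherwise. The constants in Section
\ref{s:2} and Proposition \ref{p:1} are uniform in $t$. Put $N=n$ for $\beta=1,2$ and $N=2n$ for
$\beta=4$, and apply these results to the weight $e^{-NV_t}$, with $N$ in place of $n$. In (\ref{Sy}),
$\varphi\psi_j$ is a combination of the $\psi_k$, $|k-N|\le d+l$, with bounded coefficients. So
$(\varphi\psi_j,y_j)=O(1)$ by Lemma \ref{l:1}, and
\[
\bE^t\cN_n[\varphi]=\frac nN\,\tau(t)+O(1),\qquad\tau(t)=\operatorname{Tr}\Pi\varphi\Pi .
\]
Here $\tau(t)$ is the mean of $\cN_N[\varphi]$ for $\beta=2$. For $l<2m$ its derivative is $-N/n$ times
the corresponding variance. This variance is the squared Hilbert--Schmidt norm of $(1-\Pi)\varphi\Pi$,
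which is $O(1)$ by (\ref{rec}). Furthermore, the matrices of $\Pi\lambda^l\Pi$ and $(\Pi\lambda\Pi)^l$
have bounded entries, and their diagonals differ only in the last $l$ places. The eigenvalues of
$\Pi\lambda\Pi$ on $\cH_N$ are the zeros of $p_N$, so (\ref{zer}) gives $\tau(0)=N\int\varphi\rho+O(1)$.
Hence $\bE^t\nu[\varphi]=O(1)$ uniformly in $t$. Finally, for $l<2m$,
\[
\frac d{dt}\log\bE_\beta\,e^{-\beta t\nu[\varphi]/2}=-\frac\beta2\,\bE^t\nu[\varphi]=O(1),
\]
so $\bE_\beta\cosh(\beta\nu[\varphi]/2)\le C$. $\square$

\medskip
We also need the standard rough localization of the particles; see \cite{BPS},
\cite[Chapter 11]{PS}, \cite[Section 2]{BG1} and \cite[Theorem 1.1]{BG2}.

\begin{itemize}
\item[(B)] Consider (\ref{p}) with $k$ particles, either on $\R$ with a fixed polynomial potential, or
on a compact interval with potentials converging in $C^1$. Suppose that the function (\ref{v}) of the
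limiting potential is maximal only on the support of its equilibrium measure. Fix a neighbourhood of
this support and a weak neighbourhood of this measure. Then, with probability $1-O(e^{-ck})$, all
particles lie in the former and the empirical measure lies in the latter.
\end{itemize}

\textit{Change of variables.} The density $\rho^0_s(x)=(2\pi)^{-1}(4s-x^2)_+^{1/2}$ has mass $s$, and on
its support
\[
2\int\log|x-y|\rho^0_s(y)\,dy-x^2/2=s\log s-s .
\]
Let $v^0_\alpha$ be this constant for $s=\mu^*_\alpha$. On $\sigma_\alpha$ define an increasing function
$\theta$ by
\[
\int_{E_{2\alpha-1}}^\lambda\rho(\mu)\,d\mu=\int_{-\infty}^{\theta(\lambda)}\rho^0_{\mu^*_\alpha}(x)\,dx .
\]
By C2, the $2/3$ power of the mass counted from an endpoint is an analytic local coordinate, for both
densities. Hence $\theta$ is analytic near $\sigma_\alpha$, with $\theta'>0$ on $\sigma_\alpha$.

Choose small open rectangles $\mathbf D_\alpha\supset\sigma_\alpha$ with disjoint projections on $\R$.
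We require that $P\ne0$ in $\mathbf D_\alpha$, that $\theta$ and $V^{(a)}_\alpha$ be analytic there, and that
\[
B(\lambda,\mu)=\log\frac{\theta(\lambda)-\theta(\mu)}{\lambda-\mu}
\]
be analytic in $\mathbf D_\alpha^2$. We take $\varepsilon$ so small that
$\sigma_{\alpha,\varepsilon}\subset\mathbf D_\alpha$, and write
$B_\alpha[\nu]=\iint_{\sigma_{\alpha,\varepsilon}^2}B\,d\nu\,d\nu$. The identity
\begin{equation}\label{EL}
2\int_{\sigma_\alpha}B(\lambda,\mu)\rho(\mu)\,d\mu=\theta(\lambda)^2/2-V^{(a)}_\alpha(\lambda)+v^0_\alpha-v^*
\end{equation}
holds on $\sigma_\alpha$ by (\ref{v}), and therefore on $\sigma_{\alpha,\varepsilon}$ by analyticity.

\medskip
\textit{Three weights.} For $\bar k=(k_1,\dots,k_q)$ with sum $n$, let $\Omega_{\bar k}$ be the set of
increasing $n$-tuples with $k_\alpha$ points in $\sigma_{\alpha,\varepsilon}$, and let
$\Omega=\bigcup_{\bar k}\Omega_{\bar k}$. Define $H_\alpha$ as in (\ref{p}), keeping the factor $n$, but
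with only the points in $\sigma_{\alpha,\varepsilon}$ and with the potential $V^{(a)}_\alpha$. Define
$H^0_\alpha$ likewise, with the images of these points under $\theta$ and the potential $x^2/2$. On
$\Omega_{\bar k}$ put $w=e^{\beta H/2}$ and
\[
w^a=\exp\Big\{\frac\beta2\Big(\sum_\alpha H_\alpha-n^2\Sigma^*\Big)\Big\},\qquad
w^0=\exp\Big\{\frac\beta2\sum_\alpha\big(H^0_\alpha-nk_\alpha v^0_\alpha\big)-c_n\Big\}\prod_{i=1}^n\theta'(\lambda_i).
\]
The constant
\[
c_n=\Big(1-\frac\beta2\Big)n\int\rho\log\theta'\,d\lambda
+\frac{\beta n^2}2\Big(\Sigma^*-v^*-\sum_\alpha B_\alpha[\rho]\Big)
\]
does not depend on $\bar k$. Substitute $\sum_i\delta_{\lambda_i}=\nu+n\rho$, and use (\ref{EL}) and
$B(\lambda,\lambda)=\log\theta'(\lambda)$. This gives the exact formulas
\begin{equation}\label{ratio}
\begin{aligned}
\log\frac w{w^a}&=\frac\beta2\sum_{\alpha\ne\alpha'}\int_{\sigma_{\alpha,\varepsilon}}\int_{\sigma_{\alpha',\varepsilon}}
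\log|\lambda-\mu|\,d\nu(\mu)\,d\nu(\lambda),\\
\log\frac{w^0}{w^a}&=\frac\beta2\sum_\alpha B_\alpha[\nu]+\Big(1-\frac\beta2\Big)\nu[\log\theta'].
\end{aligned}
\end{equation}
Take smooth contours $\cL_\alpha\subset\mathbf D_\alpha$ enclosing $\sigma_{\alpha,\varepsilon}$, let $\cL$ be
their union, and put
\[
u(z)=\int\frac{d\nu(\lambda)}{z-\lambda},\qquad\Lambda=1+\int_\cL|u(z)|^2|dz| .
\]
All functions integrated in (\ref{ratio}) continue analytically to the rectangles, and so do the
indicators of the intervals $\sigma_{\alpha,\varepsilon}$. Cauchy's formula therefore yields, on $\Omega_{\bar k}$,
\begin{equation}\label{cmp}
\Big|\log\frac w{w^a}\Big|+\Big|\log\frac{w^0}{w^a}\Big|\le C\Lambda,\qquad
\ell(\bar k)^2\le C\Lambda,\qquad\text{where}\quad\ell(\bar k)=\max_\alpha|k_\alpha-n\mu^*_\alpha| .
\end{equation}

Let $Z_{\bar k},Z^a_{\bar k},Z^0_{\bar k}$ be the integrals of $w,w^a,w^0$ over $\Omega_{\bar k}$, and let
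$\bE_{\bar k},\bE^a_{\bar k},\bE^0_{\bar k}$ be the corresponding normalized expectations. Let $\bP_\Omega$
and $\bE_\Omega$ refer to the weight $w$ on $\Omega$. This is the law (\ref{p}) of the ordered particles,
conditioned on $\Omega$. By (B), $\Omega$ has probability $1-O(e^{-cn})$. The next two lemmas are proved
in Section \ref{s:5}.

\begin{lemma}\label{l:4}
We have $\bE_\Omega\Lambda\le C$ and $\bE^a_{\bar k^*}\Lambda\le C$.
\end{lemma}

\begin{lemma}\label{l:5}
There is $\delta>0$ with the following property. If $\ell=\ell(\bar k)\le\delta n$, and $\varphi$ is real
with $|\varphi|+|\varphi'|\le1$ on $\sigma_\varepsilon$, then
\begin{equation}\label{G}
|\bE^0_{\bar k}\nu[\varphi]|\le C(1+\ell),\qquad
\bE^0_{\bar k}\exp\big\{c\,(\nu[\varphi]-\bE^0_{\bar k}\nu[\varphi])^2\big\}\le2,\qquad
\bE^0_{\bar k}\Lambda\le C(1+\ell^2).
\end{equation}
If $\ell(\bar k)=O(1)$, then $\log Z^0_{\bar k}=\log Z^0_{\bar k^*}+O(1)$.
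\end{lemma}

\textit{Proof of (\ref{lin}).} First let $\varphi$ and $\bar k$ be as in Lemma \ref{l:5}. Put
$Y=\nu[\varphi]-\bE^0_{\bar k}\nu[\varphi]$ and $L=\log(w/w^0)$. Two applications of Jensen's inequality give
\[
\bE_{\bar k}\{cY^2-L\}\le\log\bE_{\bar k}e^{cY^2-L}
=\log\bE^0_{\bar k}e^{cY^2}-\log\bE^0_{\bar k}e^{L}\le\log2-\bE^0_{\bar k}L .
\]
By (\ref{cmp}) and (\ref{G}) it follows that
\[
\bE_{\bar k}\,\nu[\varphi]^2\le C\big(1+\ell^2+\bE_{\bar k}\Lambda\big)\le C\,\bE_{\bar k}\Lambda .
\]
The same bound holds if $\ell>\delta n$, because then $\nu[\varphi]^2\le4n^2\le C\ell^2\le C\Lambda$.
Averaging over $\bar k$ and using Lemma \ref{l:4}, we get $\bE_\Omega\,\nu[\varphi]^2\le C$.

Now let $\varphi$ be real with $\|\varphi'\|_\infty\le1$. Since $\nu[1]=0$, we may assume $\varphi(0)=0$.
Then $\varphi$ is bounded by a constant on $\sigma_\varepsilon$, so the preceding bound applies. Also
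$|\varphi(\lambda)|\le|\lambda|$, so Lemma \ref{l:3} with $l=4$ gives
$\bE_\beta\,\nu[\varphi]^4\le Cn^4+Cn^3\bE_\beta\,\cN_n[\lambda^4]\le Cn^4$. By the Schwarz inequality the
complement of $\Omega$ contributes $o(1)$ to $\bE_\beta\,\nu[\varphi]^2$. Hence
$\bE_\beta|\nu[\varphi]|^2\le C\|\varphi'\|_\infty^2$ for every $\varphi$, and this contains both bounds in
(\ref{lin}). $\square$

\medskip
\textit{Proof of (\ref{fact}).} Put $Z=Q_{n,\beta}[V]/n!$. The right side of (\ref{fact}) is
$\log Z^a_{\bar k^*}+O(1)$, so we must show that $Z$ and $Z^a_{\bar k^*}$ are comparable. Let $w_1,w_2$ be
any two of the three weights on the same set $\Omega_{\bar k}$, with integrals $Z_1,Z_2$ and expectations
$\bE_1,\bE_2$. Jensen's inequality and (\ref{cmp}) give
\begin{equation}\label{J}
Z_1\le Z_2\exp\{C\,\bE_1\Lambda\}.
\end{equation}
With Lemma \ref{l:4} this yields $Z^a_{\bar k^*}\le CZ_{\bar k^*}\le CZ$.

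Conversely, by Lemma \ref{l:4} and (\ref{cmp}), the event that $\ell(\bar k)\le C$ has
$\bP_\Omega$-probability at least $1/2$ for a suitable $C$. There are only $O(1)$ such vectors $\bar k$,
so one of them has $\bP_\Omega(\Omega_{\bar k})\ge c$. For this vector $Z\le CZ_{\bar k}$ and
$\bE_{\bar k}\Lambda\le C$. By (\ref{J}) and Lemma \ref{l:5}, with $C$ changing from step to step,
\[
Z\le CZ_{\bar k}\le CZ^0_{\bar k}\le CZ^0_{\bar k^*}\le CZ^a_{\bar k^*}.
\]
This completes the proof of Theorem \ref{t:2}. $\square$

\begin{remark}\rm
These inequalities also show that $\log(Q_{n,\beta}[V]/n!)=\log Z^0_{\bar k^*}+O(1)$. The last quantity is
given explicitly by (\ref{Z0}) and (\ref{Sel}) below.
\end{remark}

\section{Uniform bounds for the fluctuations}\label{s:5}

\textit{Proof of Lemma \ref{l:4}.} We treat two models together. The first is (\ref{p}) restricted to
$\sigma_\varepsilon$, and for it we put $W=V$. The second consists of $k^*_\alpha$ particles in
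$\sigma_{\alpha,\varepsilon}$ with the weight $e^{\beta H_\alpha/2}$, and for it we put $W=V^{(a)}_\alpha$. In
the second case $\rho,\sigma,X,\cL,q$ stand for $\rho\mathbf 1_{\sigma_\alpha}$, $\sigma_\alpha$,
$(z-E_{2\alpha-1})(z-E_{2\alpha})$, $\cL_\alpha$, $1$, and $\nu,u$ are formed from these data.

Let $g(z)=\int(z-\lambda)^{-1}\rho(\lambda)\,d\lambda$. In both cases
$W'(\lambda)=2\,\mathrm{p.v.}\!\int(\lambda-\mu)^{-1}\rho(\mu)\,d\mu$ in the interior of $\sigma$. From this
and (\ref{PX}),
\begin{equation}\label{eq}
\int\frac{W'(\lambda)\rho(\lambda)}{z-\lambda}\,d\lambda=g(z)^2,\qquad W'-2g=PX^{1/2},
\end{equation}
where $P$ is analytic and nonzero on and inside $\cL$. In the second case $P$ absorbs the factors
coming from the other intervals.

Let $\chi$ be smooth, equal to $1$ on $\sigma_{\varepsilon/2}$, and zero near the endpoints of
$\sigma_\varepsilon$. For $z\in\cL$ put $\xi(\lambda)=\chi(\lambda)/(z-\lambda)$. With $p$ the joint density
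of the particles, define
\[
\mathcal A=\frac1p\sum_i\partial_i\big(\xi(\lambda_i)p\big)
=\frac\beta2\sum_{i,j}\frac{\xi(\lambda_i)-\xi(\lambda_j)}{\lambda_i-\lambda_j}
-\frac{\beta n}2\sum_i(W'\xi)(\lambda_i)+\Big(1-\frac\beta2\Big)\sum_i\xi'(\lambda_i),
\]
where the terms with $i=j$ are read as $\xi'(\lambda_i)$. Since $\partial_i\mathcal A=O(n)$, integration
by parts gives
\begin{equation}\label{A}
\bE|\mathcal A|^2=-\sum_i\bE\big\{\xi(\lambda_i)\,\partial_i\overline{\mathcal A}\big\}\le Cn^2
\end{equation}
uniformly in $z\in\cL$.

Fix a small $\kappa>0$. Let $\mathcal G$ be the event that all particles lie in $\sigma_{\varepsilon/2}$ and
$\max_\cL|u|\le\kappa n$. By (B) it has probability $1-O(e^{-cn})$. In the second case, (B) applies
because the potentials $nW/k^*_\alpha$ converge to $W/\mu^*_\alpha$, whose equilibrium density is
$\rho/\mu^*_\alpha$ and whose function (\ref{v}) is $v/\mu^*_\alpha$. As $|u|\le Cn$ on $\cL$, we may
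disregard the complement of $\mathcal G$.

On $\mathcal G$ the double sum in $\mathcal A$ equals $(ng+u)^2$. Hence, by (\ref{eq}),
\[
\frac2\beta\mathcal A=u^2-nPX^{1/2}u+nh+O(n),\qquad
h(z)=\int\frac{W'(z)-W'(\lambda)}{z-\lambda}\,d\nu(\lambda).
\]
In other words,
\begin{equation}\label{loop}
X^{1/2}u=\frac hP+\frac{n^{-1}u^2+\mathcal R}P,\qquad|\mathcal R|\le C\big(1+n^{-1}|\mathcal A|\big).
\end{equation}
Apply to (\ref{loop}) the operator that sends $f$ to the exterior boundary value of
$\frac1{2\pi i}\oint_\cL(z-\zeta)^{-1}f(\zeta)\,d\zeta$. It is bounded on $L_2(\cL)$, since $\cL$ is smooth.
It annihilates $h/P$, which is analytic inside $\cL$. It maps $X^{1/2}u$ to the same function minus its
polynomial part at infinity. Since $u=\sum_{l\ge0}\nu[\lambda^l]z^{-l-1}$, the coefficients of this
polynomial are fixed linear combinations of the moments $\nu[\lambda^l]$ with $l<q$. Thus, on $\mathcal G$,
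\[
\|u\|_{L_2(\cL)}\le C\Big(\sum_{l<q}|\nu[\lambda^l]|+\|\mathcal R\|_{L_2(\cL)}+\kappa\|u\|_{L_2(\cL)}\Big),
\]
with $C$ independent of $\kappa$. Choose $\kappa<1/(2C)$. Then (\ref{A}) yields
\[
\bE\|u\|^2_{L_2(\cL)}\le C+C\sum_{l<q}\bE\,\nu[\lambda^l]^2 .
\]

In the first case the sum is bounded by Lemma \ref{l:3}, because $q<2m$ and the probability of $\Omega$
tends to $1$. In the second case it equals $(k^*_\alpha-n\mu^*_\alpha)^2\le9$. Finally, under
$\bE^a_{\bar k^*}$ each of the $q$ groups of particles follows a model of the second kind. By Cauchy's
formula, the function $u$ of the $\alpha$-th group is bounded on the other contours by a constant times
its norm in $L_2(\cL_\alpha)$. Summing over $\alpha$ gives $\bE^a_{\bar k^*}\Lambda\le C$. $\square$

\medskip
\textit{Proof of Lemma \ref{l:5}.} Consider the Gaussian ensemble of $k$ particles $x_1<\dots<x_k$ with
the weight $\prod_{i<j}(x_j-x_i)^\beta e^{-n\beta\sum x_i^2/4}$. We use three known facts.

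\begin{itemize}
\item[(G1)] The integral of this weight is (see \cite{Me})
\begin{equation}\label{Sel}
G_k=(2\pi)^{k/2}\Big(\frac{n\beta}2\Big)^{-k/2-\beta k(k-1)/4}\prod_{j=1}^k\frac{\Gamma(\beta j/2)}{\Gamma(\beta/2)} .
\end{equation}
\item[(G2)] For $\beta=1,2,4$ the mean number of particles in $(-\infty,x]$ is
$n\int_{-\infty}^x\rho^0_{k/n}+O(1)$, uniformly in $x,k,n$. For $\beta=2$ this is proved in \cite{GT},
and for $\beta=1$ in \cite{TTK}. The case $\beta=4$ follows, because the even-numbered particles of the
ensemble with parameters $(\beta,k,n)=(1,2k+1,2n)$ form the ensemble with parameters $(4,k,n)$; see \cite{FR}.
\item[(G3)] Let a probability density on an open convex set have the form $e^{-\Psi}$ with
$\operatorname{Hess}\Psi\ge a>0$. If $|\nabla f|\le b$, then
$\bP\{|f-\bE f|>s\}\le2e^{-as^2/2b^2}$ for all $s>0$; see \cite{BL}.
\end{itemize}

Under $\bE^0_{\bar k}$ the points $x_i=\theta(\lambda_i)$ form $q$ independent Gaussian ensembles, the
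$\alpha$-th being conditioned to stay in $\theta(\sigma_{\alpha,\varepsilon})$. This interval is a fixed
neighbourhood of the support of $\rho^0_{\mu^*_\alpha}$. So for small $\delta$, by (B) and scaling, each
condition has probability $1-O(e^{-cn})$. In particular,
\begin{equation}\label{Z0}
Z^0_{\bar k}=\big(1+O(e^{-cn})\big)\,e^{-c_n}\prod_{\alpha=1}^qG_{k_\alpha}e^{-\beta nk_\alpha v^0_\alpha/2}.
\end{equation}
For $k=n\mu^*_\alpha+O(1)$, Stirling's formula gives
\[
\log\frac{G_{k+1}}{G_k}=\frac{\beta k}2\Big(\log\frac kn-1\Big)+\Big(\frac\beta2-1\Big)\log n+O(1)
=\frac{\beta n}2v^0_\alpha+\Big(\frac\beta2-1\Big)\log n+O(1).
\]
Moving one particle from one interval to another therefore changes the logarithm of (\ref{Z0}) by $O(1)$.
This proves the last assertion of the lemma.

Next, extend $\varphi\circ\theta^{-1}$ from $\theta(\sigma_{\alpha,\varepsilon})$ to $\R$ by constants. The
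extension is bounded and has bounded total variation. Removing the conditioning changes the mean of its
linear statistic by $O(ne^{-cn})$. Now (G2), integration by parts, and the identity
$n\int|\rho^0_{k_\alpha/n}-\rho^0_{\mu^*_\alpha}|=|k_\alpha-n\mu^*_\alpha|$ give the first bound in (\ref{G}).

The conditioned ensembles live on a convex set. Their joint density satisfies (G3) with $a=n\beta/2$,
since $-\log(x_j-x_i)$ is convex there. As a function of the $x_i$, $\nu[\varphi]$ has gradient of length
at most $C\sqrt n$. So (G3) gives the second bound in (\ref{G}). The third follows by applying the first
two to fixed multiples of the real and imaginary parts of $(z-\lambda)^{-1}$, $z\in\cL$. $\square$

\end{document}
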